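# EMBEDDED ANNULI OF CONSTANT MEAN CURVATURE SPANNING CURVES IN PARALLEL PLANES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ros and Rosenberg asked whether two convex curves in parallel planes of $\mathbf R^3$ always bound an annulus of constant mean curvature. Such annuli are known when the curves are suitably placed relative to one another. We show that any two smooth Jordan curves in distinct parallel planes, convex or not, bound at least two *embedded* annuli of constant mean curvature $H$ for every sufficiently small $H>0$.

The annuli consist of two large spheres, one resting on each curve, which are rolled toward each other and held together by a small catenoidal neck. A variational argument removes any need for a non-degeneracy hypothesis.

## 1. Introduction

Let $\Gamma_+$ and $\Gamma_-$ be smooth Jordan curves in distinct parallel planes. We look for an annulus of constant mean curvature (CMC) with boundary $\Gamma_+\cup\Gamma_-$. Ros and Rosenberg [17] posed the problem of finding one whenever the curves are convex; see also [13] and the introduction of [8]. We solve the problem without assuming convexity.

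**Theorem 1.** *Let $\Gamma_+$ and $\Gamma_-$ be smooth Jordan curves in distinct parallel planes. There is some $H_0>0$ such that, for every $H\in(0,H_0)$, at least two smooth embedded annuli of constant mean curvature $H$ have boundary $\Gamma_+\cup\Gamma_-$.*

The earlier results known to us restrict the relative position of the curves. Minimal annuli, studied by Meeks and White [14], do not exist if the curves are far apart. Haida [6] treated coaxial circles. Annuli which are vertical or radial graphs were found, under hypotheses on the position of the curves, by Espírito-Santo, Fusieger, Aiolfi and Ripoll [3, 4, 1].

Our annuli are large, and they leave the slab between the two planes. They need not share the symmetries of their boundary.

**Corollary 2.** *Any two coaxial circles in distinct planes bound, for every sufficiently small $H>0$, an embedded annulus of mean curvature $H$ which is not a surface of revolution.*

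Whether embedded CMC surfaces with such a boundary must be rotational is Problem 2.7 in López's list [11]. For circles of equal radius, non-rotational annuli were obtained earlier by Koiso, Palmer and Piccione [9], by bifurcation from nodoids.

The construction has a mechanical description. For small $H$, a curve bounds a large CMC disk [2], which one pictures as a sphere of radius $1/H$ resting on the curve. Place one such sphere above the upper plane and another below the lower plane. If the planes are a unit distance apart, the spheres touch after each has been rolled through an angle of order $H^{1/2}$. The contact occurs at distance about $H^{-1/2}$ from the curves. Each curve resists the rolling with a torque of order $H^{1/2}$, and a neck with radius of order $H$ at the point of contact balances it.

The pieces are described in §2 and joined in §3. The estimates are proved in Appendix A. The joining of spheres by small necks goes back to Kapouleas [7], and we match Cauchy data in the manner of Mazzeo, Pacard and Pollack [12]. Their connected sum theorem does not apply here, since our two disks do not touch and their boundaries may not be moved. We also use the flux formula of [10], and the device of removing a last obstruction at a critical point of the energy, as in Pacard and Xu [15]. Balancing conditions for necks in terms of the potential theory of the boundary curves appear in the work of Traizet [18].

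## 2. Caps and Necks

Write points of $\mathbf R^3$ as $(x,z)$ with $x\in\mathbf R^2$. After a similarity, $\Gamma_\pm=\partial D_\pm\times\{\pm1/2\}$, where the $D_\pm$ are bounded domains. Put $H=\epsilon^2$ and $\omega=(\cos\theta,\sin\theta)$, and let $\perp$ denote rotation by $\pi/2$. Constants $C$ and $c$ are positive and independent of $\epsilon$.

The mean curvature $\mathcal H$ of an immersion $X$ with normal $N$ is defined by $\Delta X=2\mathcal HN$. We orient graphs $z=u_+(x)$ upward and graphs $z=-u_-(x)$ downward. In both cases $\mathcal H=H$ means
$$\mathcal Mu\equiv\operatorname{div}\frac{\nabla u}{\langle\nabla u\rangle}=2H,\qquad \langle q\rangle\equiv\sqrt{1+|q|^2}.$$
One solution is the hemisphere $\sigma(x)=H^{-1}-\sqrt{H^{-2}-|x|^2}$. It satisfies $D^2\sigma\ge\epsilon^2I$, and $\sigma(\xi/\epsilon)=\frac12|\xi|^2+O(\epsilon^2)$ for bounded $\xi$.

Suppose the domain of a graph $z=u(x)$ is bounded by a curve with outward normal $n$ and length element $dl$. Then the outward conormal of the graph, multiplied by its length element, is $\mathbf F(\nabla u)\,dl$, where
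$$\mathbf F(q)=\Big(\langle q\rangle n-\frac{q\cdot n}{\langle q\rangle}\,q,\ \frac{q\cdot n}{\langle q\rangle}\Big).\tag{1}$$

The curves enter the construction through two matrices. For smooth $f$ on $\partial D_\pm$, let $\mathcal P_\pm f$ be the harmonic function outside $D_\pm$ which vanishes at infinity and differs from $f$ by a constant on $\partial D_\pm$. (Reflect in a circle inside $D_\pm$, solve the Dirichlet problem, and subtract the value at the center.) Define $Q_\pm$ by
$$\mathcal P_\pm(\alpha\cdot x)=\frac{Q_\pm\alpha\cdot x}{|x|^2}+O(|x|^{-2}),\qquad\alpha\in\mathbf R^2.\tag{2}$$
This is essentially the classical polarization tensor [16].

**Lemma 3.** *The matrices $Q_\pm$ are symmetric and positive definite.*

PROOF: Drop the subscript, and let $f=\mathcal P(\alpha\cdot x)$ and $f'=\mathcal P(\alpha'\cdot x)$. Apply Green's identity to $f$ and $\alpha'\cdot x$ outside $D$. With $n$ pointing out of $D$, we have $\oint\partial_nf=0$, and so
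$$2\pi\,\alpha'\cdot Q\alpha=\oint_{\partial D}\big(f\,\alpha'\cdot n-(\alpha'\cdot x)\,\partial_nf\big)=|D|\,\alpha\cdot\alpha'+\int_{\mathbf R^2\setminus D}\nabla f\cdot\nabla f'.\qquad\square$$

Set $T=2(Q_+^{-1}+Q_-^{-1})^{-1}$. Fix $K$ so that $K^{-1}<e\cdot Te<K$ and $|Q_\pm^{-1}Te|<K$ for every unit vector $e$, and put $\rho=K+4$.

The pieces will meet along a circle $|\zeta|=\rho$ in a rescaled variable $\zeta$. We regard functions on this circle as functions of $\theta$. Let $\Lambda$ multiply the $j$-th Fourier mode by $|j|$. Let $\mathcal E\subset C^{2,1/2}(S^1)$ consist of the functions whose modes $0,\pm1$ vanish. Since $\Lambda$ is the Dirichlet-to-Neumann map of the unit disk, it maps $\mathcal E$ isomorphically onto the corresponding subspace of $C^{1,1/2}(S^1)$.

We write $A\approx A'$ if $A-A'$, *together with its first derivative in the parameters*, tends uniformly to zero as $\epsilon\to0$. Boundary values are measured in $C^{2,1/2}$ and normal derivatives in $C^{1,1/2}$. A family of surfaces is *smooth* if it is given, locally in the parameters, by a smooth map into the $C^{2,1/2}$ immersions of a fixed surface.

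**Theorem 4** (Caps)**.** *Let $\mathcal V\subset\mathcal E$ be bounded and open. For small $\epsilon$ there is a smooth family of embedded disks $\mathcal C(\varphi)$, $\varphi\in\mathcal V$, of mean curvature $H$ with the following properties.*

**(i):** *$\mathcal C(\varphi)$ contains a graph $z=\sigma(x)+\epsilon^2\hat w(\epsilon x)$ over $\rho/\epsilon\le|x|\le1/(2H)$, with $|\hat w|\le C$. The inner edge of this graph is $\partial\mathcal C(\varphi)$. The rest of $\mathcal C(\varphi)$ lies in $z\ge1/(10H)$.*

**(ii):** *On $|\zeta|=\rho$ we have $\hat w\approx\varphi$ and $\zeta\cdot\nabla\hat w\approx-\Lambda\varphi$.*

The second piece depends on parameters $p=(t,\beta,\mu_\pm,\alpha_\pm,\psi_\pm)$, where $t,\mu_\pm\in\mathbf R$, $\beta,\alpha_\pm\in\mathbf R^2$, and $\psi_\pm\in C^{2,1/2}(S^1)$. Let $\mathcal U$ be a bounded open set of parameters on which
$$K^{-1}<t<K,\qquad 1/2<|\beta|<2,\qquad|\alpha_\pm|<K.$$
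The neck will have radius $\tau=t\epsilon^2$ and lie over $b=\beta/\epsilon$. The spheres will be centered over $a_\pm=\alpha_\pm/\epsilon$. Define
$$U_\pm(\zeta)=t\log|\xi-\beta|-\mu_\pm\log|\xi|+\frac{Q_\pm\alpha_\pm\cdot\xi}{|\xi|^2},\qquad\xi=\zeta+\alpha_\pm.$$
This function is harmonic for $|\zeta|>\rho-2$, and
$$U_\pm=(t-\mu_\pm)\log|\zeta|+\frac{\big(Q_\pm\alpha_\pm-t\beta+(t-\mu_\pm)\alpha_\pm\big)\cdot\zeta}{|\zeta|^2}+O(|\zeta|^{-2}).\tag{3}$$

**Theorem 5** (Necks)**.** *For small $\epsilon$ there is a smooth family of immersed spheres with four holes $\mathcal S(p)$, $p\in\mathcal U$, and there are smooth functions $h_\pm,c_\pm:\mathcal U\to\mathbf R$ and $B:\mathcal U\to\mathbf R^2$, with the following properties.*

**(i):** *$\mathcal S(p)$ consists of two graphs $z=\pm u_\pm(x)$ of mean curvature $H$ over*
$$\{x\notin D_\pm:\ |x-a_\pm|\le\rho/\epsilon,\ |x-b|\ge\tau\cosh2\},$$
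*joined by an annular waist. The waist lies within $C\epsilon^2$ of $(b,0)$ and misses the line $x=b$. Uniformly, $u_\pm=\sigma(x-a_\pm)-\sigma(b-a_\pm)+O(\epsilon)$.*

**(ii):** *$u_\pm=h_\pm$ on $\partial D_\pm$. If we write $u_\pm=c_\pm+\sigma(x-a_\pm)+\epsilon^2w_\pm(\epsilon x-\alpha_\pm)$, then on $|\zeta|=\rho$*
$$w_\pm=\psi_\pm,\qquad\zeta\cdot\nabla w_\pm\approx t-\mu_\pm+\Lambda(\psi_\pm-2U_\pm).$$

**(iii):** *$h_\pm\approx\alpha_\pm\cdot\beta-\frac12|\beta|^2$, $\ c_\pm\approx-\frac12|\beta-\alpha_\pm|^2$, and $B\approx2\beta-\alpha_+-\alpha_-$.*

**(iv):** *If $B(p)=0$, then all of $\mathcal S(p)$ has mean curvature $H$, and its part over $|x-b|\le1/(4\epsilon)$ is embedded.*

Theorems 4 and 5 are proved in Appendix A.

## 3. Rolling the Caps Together

Given $y=(t,\beta,\mu_\pm,\alpha_\pm,\varphi_\pm)$, let $\hat w_\pm$ be the function belonging to $\mathcal C(\varphi_\pm)$. Form $\mathcal S(p)$ with $\psi_\pm$ equal to the boundary value of $\hat w_\pm$. Translate $\mathcal C(\varphi_\pm)$ by $(a_\pm,c_\pm)$, and reflect the second cap in $z=0$. The caps then close the two outer holes of $\mathcal S(p)$.

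We translate the resulting piecewise smooth annulus vertically by $\frac12-h_+$ and call it $M$. It may have creases along the two seams. These are measured by
$$J_\pm\equiv\zeta\cdot\nabla(w_\pm-\hat w_\pm)\approx t-\mu_\pm+2\Lambda(\varphi_\pm-U_\pm).\tag{4}$$

The direction of rolling need not be determined at leading order. We therefore prescribe a direction $e=(\cos\vartheta,\sin\vartheta)$, and allow a crease of a special form with unknown strength $\lambda\in\mathbf R$:
$$J_\pm=-\frac{2\lambda}{\rho}\,e^\perp\cdot\omega,\qquad B=0,\qquad h_++h_-=1,\qquad\beta\cdot e^\perp=0.\tag{5}$$
If (5) holds, then $\partial M=\Gamma_+\cup\Gamma_-$, and each of the three pieces of $M$ has mean curvature $H$. Theorem 1 rests on the next two lemmas.

**Lemma 6.** *For small $\epsilon$, the system (5) has a smooth $2\pi$-periodic curve of solutions $(y(\vartheta),\lambda(\vartheta))$. This curve converges in $C^1$ as $\epsilon\to0$, and its limit satisfies*
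$$\beta=e,\qquad te+\lambda e^\perp=Te,\qquad\alpha_\pm=Q_\pm^{-1}Te.\tag{6}$$
*In particular, $\alpha_++\alpha_-\to2e$ in $C^1$.*

**Lemma 7.** *Let $M(\vartheta)$ be the corresponding annuli, and let $E(\vartheta)=\int_{M(\vartheta)}\big(1+\frac23H\,X\cdot N\big)\,dA$. Then, uniformly in $\vartheta$,*
$$E'(\vartheta)=4\pi\epsilon^2\,\lambda(\vartheta)\,\big(1+o(1)\big).$$

PROOF of Theorem 1 and Corollary 2: At a critical point of the periodic function $E$, Lemma 7 gives $\lambda=0$. Near each seam, $M$ is then the graph of a $C^1$ weak solution of $\mathcal Mu=2H$. By elliptic regularity [5], $M$ is a smooth annulus of mean curvature $H$ with boundary $\Gamma_+\cup\Gamma_-$.

We show that $M$ is embedded. Extend $u_\pm$ across the seams by the graphs of Theorem 4(i). The extended functions still satisfy
$$u_\pm=\sigma(x-a_\pm)-\sigma(b-a_\pm)+o(1).$$
By Lemma 6, $\nabla\sigma(b-a_+)+\nabla\sigma(b-a_-)=o(\epsilon)$. Since $D^2\sigma\ge\epsilon^2I$, it follows that
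$$u_++u_-\ge|\epsilon x-\beta|^2-o(1)\,|\epsilon x-\beta|-o(1)$$
wherever both functions are defined. The right side is positive for $|\epsilon x-\beta|\ge1/4$, so the two graphs are disjoint there. Theorem 5(iv) covers $|\epsilon x-\beta|\le1/4$.

The non-graphical part of the upper cap lies at heights at least $1/(10H)-C$, while $\mathcal S(p)$ and the lower cap lie below height $C$. The same holds with the caps interchanged and $z$ reversed. Since each cap is embedded, so is $M$.

Next, notice that $M$ meets the line $x=b$ only at heights of order $1/H$. On the other hand, it meets every vertical line with $|\epsilon x+\beta|\le1/4$ at a bounded height. Hence $M$ is not invariant under the rotation by $\pi$ about the $z$-axis. Taking this to be the axis of the circles gives Corollary 2.

Finally, if $E$ is not constant, its maximum and minimum give two different annuli. If $E$ is constant, every $\vartheta$ is critical, and the preceding paragraph shows that $M(0)\ne M(\pi)$. $\square$

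PROOF of Lemma 6: Let $U_\pm^*\in\mathcal E$ be the restriction of $U_\pm$ to $|\zeta|=\rho$, with the modes $0,\pm1$ removed. By (3), (4) and Theorem 5(iii), the system (5) converges in $C^1$ to a system which, mode by mode, reads
$$\mu_\pm=t,\qquad Q_\pm\alpha_\pm-t\beta+(t-\mu_\pm)\alpha_\pm=\lambda e^\perp,\qquad\Lambda(\varphi_\pm-U^*_\pm)=0,$$
$$\alpha_++\alpha_-=2\beta,\qquad\beta\cdot(\alpha_++\alpha_-)-|\beta|^2=1,\qquad\beta\cdot e^\perp=0.$$
It is solved by (6) together with $\mu_\pm=t$ and $\varphi_\pm=U_\pm^*$. Here $t=e\cdot Te>0$ by Lemma 3. By the choice of $K$, we may take $\mathcal U$ and $\mathcal V$ so that (5) is defined on a fixed neighborhood of this compact curve of solutions.

We claim that the linearization in $(y,\lambda)$ is invertible along the curve. The unknowns $\varphi_\pm$ occur only in the third equation, where $\Lambda$ is an isomorphism. There remain ten equations in ten real unknowns, so it is enough to show that their linearization has no kernel.

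Denote an element of the kernel by dots. The last three equations give
$$\dot\alpha_++\dot\alpha_-=2\dot\beta,\qquad e\cdot\dot\beta=0,\qquad e^\perp\cdot\dot\beta=0.$$
Thus $\dot\beta=0$. The first two equations give $\dot\mu_\pm=\dot t$ and $\dot\alpha_\pm=Q_\pm^{-1}(\dot te+\dot\lambda e^\perp)$. Since $\dot\alpha_++\dot\alpha_-=0$ and $Q_+^{-1}+Q_-^{-1}$ is invertible, all the dotted quantities vanish.

The implicit function theorem now gives, for small $\epsilon$ and every $\vartheta$, a unique nearby solution of (5). It is smooth in $\vartheta$ and, by uniqueness, periodic. It converges in $C^1$ because the system does. $\square$

PROOF of Lemma 7: $E$ is the area minus $2H$ times the algebraic volume. The boundary is fixed and each piece has mean curvature $H$. Hence the first variation consists only of the conormal terms along the seams. Let dots now denote $d/d\vartheta$.

The upper seam is parameterized by $\theta$, and its velocity is
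$$\dot X=\big(\dot\alpha_+/\epsilon,\ \gamma+O(\epsilon^2)\big),$$
where $\gamma=\dot c_+-\dot h_+$ is bounded and independent of $\theta$. Let $q$ and $\hat q$ be the gradients of the inner and outer graphs along the seam. Both equal $\epsilon\rho\,\omega+O(\epsilon^3)$, and $q-\hat q=\epsilon^3\rho^{-1}J_+\,\omega$ exactly. By (1), the derivative of $\mathbf F$ in the direction $n=\omega$ is
$$\frac{\langle q\rangle^2-(q\cdot n)^2}{\langle q\rangle^3}\,(-q,1)=\big(-\epsilon\rho\,\omega+O(\epsilon^3),\ 1+O(\epsilon^2)\big).$$
The contribution of this seam to $E'$ is therefore
$$\begin{aligned}\int_0^{2\pi}\big(\mathbf F(q)-\mathbf F(\hat q)\big)\cdot\dot X\,\frac\rho\epsilon\,d\theta&=\epsilon^2\int_0^{2\pi}J_+\big(\gamma-\rho\,\omega\cdot\dot\alpha_++O(\epsilon^2)\big)\,d\theta\\&=2\pi\epsilon^2\lambda\big(e^\perp\cdot\dot\alpha_++O(\epsilon^2)\big),\end{aligned}$$
where we used (5). After reflection in a horizontal plane, the same calculation applies to the lower seam. Since $e^\perp\cdot(\dot\alpha_++\dot\alpha_-)\to2$, the lemma follows. $\square$

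REMARK: By (6), the condition $\lambda=0$ forces $e^\perp\cdot Te\to0$. Thus the spheres roll approximately along an eigenvector of $T$, and the radius of the neck is asymptotic to $H$ times the eigenvalue.

## Appendix A. Construction of the Pieces

We use the standard Schauder and $L^p$ estimates [5]. To estimate derivatives in the parameters, we allow the parameters to be complex and apply Cauchy's inequality. This is possible because mean curvature is an analytic function of the 2-jet of an immersion, and because a contraction depending holomorphically on its argument and on parameters has a holomorphic fixed point.

PROOF of Theorem 4: We work on the unit sphere, with points $Y=(Y',Y_3)$ and normal $N=-Y$. Let $\delta$ be a smooth function, away from the south pole, which equals $|Y'|$ near that pole and is positive elsewhere. Let $S_\epsilon$ be the sphere with $\{Y_3<0,\ |Y'|<\rho\epsilon\}$ removed. Let $\|\cdot\|_j$ be the $C^{j,1/2}$ norm on $S_\epsilon$ for the metric $\delta^{-2}|dY|^2$.

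Fix a smooth vector field $Z$ with $Z\cdot N=1$ which is vertical where $Y_3\le-1/2$. Then
$$2\mathcal H(Y+vZ)=2+(\Delta+2)v+R(v).$$
Here $R$ is analytic in $(v,\nabla v)$, affine in $\nabla^2v$, and vanishes to second order. Since $\delta\ge c\epsilon$, for $\|v\|_2,\|\tilde v\|_2\le\epsilon^2$ we have
$$\|\delta^2(R(v)-R(\tilde v))\|_0\le C\epsilon^{-1}(\|v\|_2+\|\tilde v\|_2)\,\|v-\tilde v\|_2.\tag{7}$$

We claim that $\delta^2(\Delta+2)$ has a right inverse $\mathcal G$ on $S_\epsilon$ with $\|\mathcal Gf\|_2\le C\epsilon^{-5/4}\|f\|_0$. Let $\|f\|_0=1$. Extend $f$ to the sphere by a uniformly bounded linear extension, so that it vanishes for $\delta\le\rho\epsilon/2$. The integrals of $\delta^{-2}f$ against $Y_1$ and $Y_2$ are $O(1)$, and its integral against $Y_3$ is $O(|\log\epsilon|)$.

We cancel these three integrals by subtracting a combination of $Y_1$, $Y_2$ and $1$, multiplied by a radial bump function of scale $\epsilon$ supported in $\delta\le\epsilon$. The function subtracted is $O(\epsilon^{-3})$. The result $\tilde f$ is orthogonal to the kernel of $\Delta+2$, and $\|\tilde f\|_{L^{8/7}}\le C\epsilon^{-5/4}$.

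Let $\mathcal Gf$ be the solution of $(\Delta+2)v=\tilde f$ which is orthogonal to the kernel. Since $W^{2,8/7}\subset C^0$, we have $|\mathcal Gf|\le C\epsilon^{-5/4}$. Interior Schauder estimates give the claim.

Now let $\hat\varphi$ be the decaying harmonic extension of $\varphi$ to $|\zeta|\ge\rho$. Since $\varphi\in\mathcal E$, it is $O(|\zeta|^{-2})$, with corresponding bounds for its derivatives. Let $v_1$ be $\epsilon^4\hat\varphi(Y'/\epsilon)$ multiplied by a fixed cut-off function, equal to $1$ near the south pole and supported in $Y_3\le-1/2$. In the coordinates $Y'$,
$$\Delta=\sum_i\partial_i^2-\sum_{i,j}Y_iY_j\partial_i\partial_j-2\sum_iY_i\partial_i.$$
It follows that $\|v_1\|_2\le C\epsilon^4$ and $\|\delta^2(\Delta+2)v_1\|_0\le C\epsilon^6$. By (7), the map
$$v_2\longmapsto-\mathcal G\big(\delta^2(\Delta+2)v_1+\delta^2R(v_1+v_2)\big)$$
is a contraction of the ball $\|v_2\|_2\le\epsilon^4$. Its fixed point satisfies $\|v_2\|_2\le C\epsilon^{19/4}$.

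Put $v=v_1+v_2$, and let $\mathcal C(\varphi)$ be the image of $H^{-1}(Y+vZ+e_3)$. It has mean curvature $H$. It is embedded because $(Y,s)\mapsto Y+sZ$ is injective for small $|s|$. Property (i) holds with $\hat w(\zeta)=\epsilon^{-4}v/|Y_3|$, evaluated at $Y'=\epsilon\zeta$. Moreover,
$$\hat w=\hat\varphi+O(\epsilon^{3/4})\quad\text{in }C^{2,1/2}(\{\rho\le|\zeta|\le2\rho\}).$$
All these estimates hold for complex $\varphi$ within unit distance of $\mathcal V$. Since $\zeta\cdot\nabla\hat\varphi=-\Lambda\varphi$ on $|\zeta|=\rho$, Cauchy's inequality gives (ii). $\square$

PROOF of Theorem 5: Put $\ell=\log(1/\epsilon)$. We perturb the catenoid
$$X_0(s,\theta)=(x,\tau s),\qquad x=b+\tau\cosh s\ \omega,\qquad N_0=(-\operatorname{sech}s\ \omega,\ \tanh s).$$
Its two halves are the graphs $z=\pm k(x)$, where $k=\tau|s|$. Let $\Sigma$ be the set of $(s,\theta)$ for which $x\notin D_\pm$ and $|x-a_\pm|\le\rho/\epsilon$, the sign being that of $s$. It is a sphere with four holes, and
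$$\{|s|\le10\}\subset\Sigma\subset\{|s|\le4\ell\}.$$

Let $r_1=|x-b|$ and $r_2=1+|x|$. Both are at most $C/\epsilon$ on $\Sigma$. Choose a weight $r(x)$ comparable to $\min\{r_1,r_2\}$, with $|D^jr|\le C_jr^{1-j}$, and with $r=r_1$ where $r_1\le1/(8\epsilon)$.

Give $\Sigma$ the metric $g=r^{-2}|dX_0|^2$. Then $\Sigma$ is made of three tubes of length $O(\ell)$ and two junctions of bounded size. It has uniformly bounded geometry, including along its boundary. From now on $\|\cdot\|_j$ denotes the $C^{j,1/2}$ norm for $g$.

Fix a smooth vector field $Z(s,\theta)$ with $Z\cdot N_0=1$ and $Z=\coth s\ e_3$ for $|s|\ge1$. Define
$$\mathcal N(v)=r^2\big(2\mathcal H(X_0+vZ)-2H\big).$$
Its derivative at $0$ is the weighted Jacobi operator
$$L=(r/r_1)^2\big(\partial_s^2+\partial_\theta^2+2\operatorname{sech}^2s\big).$$
Fix also a smooth function $\chi(s)\ge0$, not identically zero, supported in $|s|\le1$.

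STEP 1. *For any $f$ on $\Sigma$ and $f_0$ on $\partial\Sigma$, there are a unique function $v$ and a unique $\kappa\in\mathbf R^2$ with*
$$Lv=f+\chi\,\kappa\cdot\omega,\qquad v|_{\partial\Sigma}=f_0,\qquad\int\chi v\,\omega\,ds\,d\theta=0.\tag{8}$$
*They satisfy $\|v\|_2+|\kappa|\le C\ell^4(\|f\|_0+\|f_0\|_2)$.*

By subtracting an extension of $f_0$ supported near $\partial\Sigma$, we may assume $f_0=0$. Let $\mathcal X\subset H_0^1(\Sigma)$ be the subspace defined by the last condition in (8). Give it the conformally invariant norm $\|\nabla v\|_{L^2}$, and consider
$$I(v)=\int\big(v_s^2+v_\theta^2-2\operatorname{sech}^2s\ v^2\big)\,ds\,d\theta.$$
The function $(1-|s|/10)_+$ lies in $\mathcal X$ and satisfies $I(v)\le-\|\nabla v\|_{L^2}^2$.

We claim that $I(v)\ge(c/\ell)\|\nabla v\|_{L^2}^2$ on the hyperplane of $\mathcal X$ where $\int v(0,\theta)\,d\theta=0$. Extend $v$ by zero and treat its Fourier modes separately.

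- For $|j|\ge2$, use $2\operatorname{sech}^2s\le j^2/2$.
- For $|j|=1$, the form $\int\big(v'^2+v^2-2\operatorname{sech}^2s\ v^2\big)$ on $H^1(\mathbf R)$ is a compact perturbation of the squared norm. It is non-negative, with kernel spanned by $\operatorname{sech}s$. It is therefore coercive on $\{\int\chi v=0\}$.
- For $j=0$, we have $v(0)=v(4\ell)=0$. Write $v=y\tanh s$ on $[0,4\ell]$. The form on this interval equals $I_0=\int\tanh^2s\ y'^2$. By the Cauchy–Schwarz inequality, $y(s)^2\le(4\ell+\coth s)I_0$. Hence $v^2\le(4\ell+1)I_0$ and $\int v'^2\le(8\ell+3)I_0$. The interval $[-4\ell,0]$ is treated in the same way.

This proves the claim. The operator representing $I$ on $\mathcal X$ is a compact perturbation of the identity. By the min-max principle it has one eigenvalue at most $-1$, and the rest of its spectrum is at least $c/\ell$. Its inverse therefore has norm at most $C\ell$. This gives a unique weak solution of (8), with $\kappa$ as Lagrange multiplier.

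The surface $(\Sigma,g)$ is covered by $O(\ell)$ charts of unit size. Applying Poincaré's inequality along chains of charts which end at $\partial\Sigma$ gives $\|v\|_{L^2}\le C\ell\|\nabla v\|_{L^2}$ on $H^1_0$. Consequently
$$\|v\|_{L^2}\le C\ell^3\|f\|_{L^2}\le C\ell^{7/2}\|f\|_0.$$
Testing (8) against $\chi\omega$ gives the same bound for $\kappa$. Local Schauder estimates complete the step.

STEP 2. *An approximate solution.* We suppress the subscript $\pm$. Let $G$ be harmonic outside $D$ and constant on $\partial D$, with $G=\log|x|+O(1/|x|)$. Let $V$ be harmonic in $|\zeta|<\rho$ with boundary values $\psi-U$. Let $P=-\mathcal P\big(\sigma(\cdot-a)\big)$.

On $\partial D$ we have $\sigma(x-a)=\sigma(a)-\epsilon\,\alpha\cdot x+O(\epsilon^2)$, with all derivatives. Hence
$$P=\epsilon\,\mathcal P(\alpha\cdot x)+O(\epsilon^2/r_2).\tag{9}$$
Define
$$\Theta=P-\epsilon^2\mu G+\epsilon^2V(\epsilon x-\alpha),\qquad\Phi=\sigma(x-a)+\Theta,\qquad\bar u=k+\Phi-\Phi(b).$$
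Let $\bar v$ be $|\tanh s|\,(\Phi-\Phi(b))$ multiplied by a fixed cut-off function, equal to $0$ for $|s|\le1$ and to $1$ for $|s|\ge2$. For $|s|\ge2$, the surface $X_0+(\bar v+v)Z$ consists of the graphs $z=\pm u_\pm$, where
$$u=\bar u+|\coth s|\,v.\tag{10}$$

In the next estimates, $\sigma$ stands for $\sigma(x-a)$. For $|s|\ge2$ we have the following bounds, and the corresponding ones for Hölder seminorms at scale $r$:
$$\begin{gathered}|\nabla\sigma|\le C\epsilon,\qquad|D^2\sigma|\le C\epsilon^2,\\|\nabla k|+r_1|D^2k|\le C\epsilon^2/r_1,\qquad|\nabla\Theta|+r_2|D^2\Theta|\le C\epsilon/r_2^2.\end{gathered}\tag{11}$$
We claim that
$$\|\mathcal N(\bar v)\|_0\le C\epsilon^3,\qquad\|\mathcal N'(\bar v+v)-L\|\le C\epsilon^{1/2}\quad\text{for }\|v\|_2\le\epsilon^{5/2}.\tag{12}$$

On $|s|\le3$, both estimates follow by rescaling by $1/\tau$, since there $\bar v=O(\epsilon\tau)$ and $Hr^2=O(\epsilon^6)$.

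On $|s|\ge2$, write $\mathcal Mu=\Delta u+A(\nabla u)\cdot D^2u$, where $A(q)=O(|q|^2)$. Since $\mathcal M\sigma=2H$, $\mathcal Mk=0$ and $\Delta\Theta=0$,
$$\mathcal M\bar u-2H=\big(A(\nabla\bar u)-A(\nabla\sigma)\big)\cdot D^2\sigma+\big(A(\nabla\bar u)-A(\nabla k)\big)\cdot D^2k+A(\nabla\bar u)\cdot D^2\Theta.$$
By (11), the three terms are bounded by constant multiples of
$$\Big(\frac{\epsilon^2}{r_1}+\frac{\epsilon}{r_2^2}\Big)\epsilon^2,\qquad\frac{\epsilon^3}{r_1^2},\qquad\Big(\epsilon+\frac{\epsilon^2}{r_1}\Big)^2\frac{\epsilon}{r_2^3}.$$
Each is $O(\epsilon^3/r^2)$, which gives the first estimate. The second follows by comparing the linearizations of $\mathcal M$ at $u$ and at $k$, because
$$|\nabla(u-k)|+r|D^2(u-k)|\le C(\epsilon+\|v\|_2/r)\le C\epsilon^{1/2}.$$

We turn to the boundary values. Let $h$ be the value of $\bar u$ at a fixed point of $\partial D$. On $\partial D$ the functions $\sigma+P$ and $G$ are constant, while $k$ and $\epsilon^2V(\epsilon x-\alpha)$ have derivatives of size $O(\epsilon^3)$. Thus
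$$\bar u=h+O(\epsilon^3)\ \text{ in }C^{2,1/2}(\partial D),\qquad h=\tfrac12|\alpha|^2-\tfrac12|\beta-\alpha|^2+O(\epsilon).\tag{13}$$
Next put
$$c_\pm=\tau\log\frac{2}{\tau\epsilon}+\epsilon^2\mu\log\epsilon-\Phi(b)=-\tfrac12|\beta-\alpha|^2+O(\epsilon).\tag{14}$$
We have $k=\tau\log(2r_1/\tau)+O(\tau^3/r_1^2)$. Together with (2) and (9), this gives, in the variable $\zeta=\epsilon x-\alpha$,
$$\bar u=c_\pm+\sigma+\epsilon^2(U+V)+O(\epsilon^3)\quad\text{in }C^{2,1/2}(\{\rho-1\le|\zeta|\le\rho\}).\tag{15}$$

STEP 3. *The exact solution.* We seek $v$ and $\kappa$ with
$$\mathcal N(\bar v+v)=\chi\,\kappa\cdot\omega,\qquad\int\chi v\,\omega\,ds\,d\theta=0,\tag{16}$$
such that $u=h$ on $\partial D$ and $u=c_\pm+\sigma+\epsilon^2\psi$ on the outer circles. By (13) and (15), the boundary values required of $v$ have norm $O(\epsilon^3)$.

Write the equation as
$$Lv=\big(Lv-\mathcal N(\bar v+v)\big)+\chi\,\kappa\cdot\omega.$$
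By Step 1 and (12), this defines a contraction of the ball $\|v\|_2\le\epsilon^{5/2}$, with constant $C\ell^4\epsilon^{1/2}$. There is therefore a unique solution in the ball, and
$$\|v\|_2\le C\ell^4\epsilon^3.\tag{17}$$

Let $\mathcal S(p)$ be given by $X=X_0+(\bar v+v)Z$. Property (i) follows from (10) and (17), as do the equalities in (ii). On $|\zeta|=\rho$ we have $\zeta\cdot\nabla U=t-\mu-\Lambda U$ and $\zeta\cdot\nabla V=\Lambda(\psi-U)$. Hence (15) and (17) give
$$\zeta\cdot\nabla w=t-\mu+\Lambda(\psi-2U)+O(\epsilon\ell^4).\tag{18}$$

STEP 4. *Balancing the waist.* On the circle $|x-b|=t$, with outward normal $n$, define the horizontal and vertical fluxes of each graph by
$$(F^h,F^v)=\oint\Big(\mathbf F(\nabla u)+H\big(2u\,n,\,-(x-b)\cdot n\big)\Big)\,dl.$$
Integrate $\Delta X=2\mathcal HN$ over the part of $\mathcal S(p)$ between these two circles, and evaluate $\int N\,dA$ by Stokes' theorem. By (16),
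$$\big(F_+^h+F_-^h,\ F_+^v-F_-^v\big)=\int\chi\,(\kappa\cdot\omega)\,N\,r^{-2}dA.\tag{19}$$
On the support of $\chi$ we have $N\,r^{-2}dA=(N_0+o(1))\,ds\,d\theta$. The horizontal part of the right side is therefore $-\big(\pi\int\chi\operatorname{sech}s\,ds\big)\kappa+o(|\kappa|)$. Define
$$B=-\frac{F_+^h+F_-^h}{2\pi\tau\epsilon}.$$
Then $B=0$ implies $\kappa=0$, and so $\mathcal H\equiv H$.

To evaluate $B$, put $m=\nabla\Phi(b)=\epsilon(\beta-\alpha)+O(\epsilon^3)$ and write $u=m\cdot(x-b)+\tilde u$. Near $b$ we have $D^2\Phi=\epsilon^2I+O(\epsilon^4)$. Thus on the circle
$$\nabla\tilde u=(\tau/t+\epsilon^2t)\,n+O(\epsilon^3\ell^4)=O(\epsilon^2).$$
It follows that
$$F^v=2\pi\tau+O(\epsilon^3\ell^4).\tag{20}$$
Furthermore,
$$F^h+F^vm=\oint\Big(\langle\nabla u\rangle n-\frac{\partial_nu}{\langle\nabla u\rangle}\nabla\tilde u+2H\tilde u\,n\Big)dl.$$
Expand the first two terms in powers of $\nabla\tilde u$. The term of order zero integrates to zero. The linear term is
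$$\frac{(m\cdot\nabla\tilde u)\,n-(m\cdot n)\nabla\tilde u}{\langle m\rangle}=-\frac{m^\perp}{\langle m\rangle}\,\frac{d\tilde u}{dl},$$
which also integrates to zero. The remainder is $O(\epsilon^4)$. So is the integral of $2H\tilde u\,n$, since $\tilde u$ has oscillation $O(\epsilon^2)$ on the circle. Thus
$$F^h=-F^vm+O(\epsilon^4),\tag{21}$$
and by (20),
$$B=2\beta-\alpha_+-\alpha_-+O(\epsilon\ell^4).\tag{22}$$

STEP 5. *Embeddedness near the waist.* Suppose $B=0$. Then $\kappa=0$, and (19) gives $F_+^v=F_-^v$. By (20) and (21), $m_++m_-=O(\epsilon^2)$. On $r_1\le1/(4\epsilon)$ we have $D^2\Phi_\pm\ge\frac12\epsilon^2I$. Hence, for $|s|\ge2$ in this region,
$$\epsilon^{-2}(u_++u_-)\ge2t|s|-Cr_1+\tfrac12r_1^2-o(1).$$
If $r_1\le\epsilon$, the right side is at least $4t-o(1)$. If $r_1\ge\epsilon$, then $|s|\ge\ell-C$, while $\frac12r_1^2-Cr_1$ is bounded below. In both cases $u_++u_->0$, so the two graphs are disjoint.

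On $|s|\le4$ we have $\tau^{-1}(X-X_0)\to0$ in $C^1$, so this part is embedded. The parts $|s|\le2$ and $|s|\ge4$ have disjoint horizontal projections. This proves (iv).

STEP 6. *Dependence on the parameters.* It remains to prove smoothness in $p$, and to show that the errors in (13), (14), (18) and (22) have small derivatives.

Fix $p^0\in\mathcal U$, and mark the objects belonging to it with a superscript $0$. Let $p$ range over the complex ball of radius $\epsilon^{1/4}$ about $p^0$. Choose cut-off functions $\eta_1,\eta_2$ of $\xi=\epsilon x$, with bounded derivatives, such that

- $\eta_1=1$ for $|\xi-\beta^0|\le1/8$, and $\eta_1=0$ for $|\xi-\beta^0|\ge1/4$;
- $\eta_2=1$ for $|\xi-\alpha^0|\ge\rho-1$, and $\eta_2=0$ for $|\xi-\alpha^0|\le\rho-3/2$.

Their supports are disjoint and miss $|\xi|<1/4$. On each half of $\Sigma^0$ put
$$x^p=x+\eta_1\big(b-b^0+(t/t^0-1)(x-b^0)\big)+\eta_2\,(a-a^0).$$
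Then $|D^j(x^p-x)|\le C_j\epsilon^{1/4}r^{1-j}$ for $j\ge1$. For real $p$, this defines a diffeomorphism $\Sigma^0\to\Sigma$. It is the identity in $(s,\theta)$ where $\eta_1=1$, in $x$ where $|\xi|\le1/4$, and in $\zeta$ where $\eta_2=1$. Use it to pull back the problem of Step 3, keeping the weight, the norms and the operator $L$ of $p^0$.

The pulled-back data extend holomorphically to complex $p$. Indeed, $k=\tau|s|$ where $\eta_1=1$. The arguments of $P$ and $G$ do not move where $|\xi|\le1/4$, and the argument of $V$ does not move where $\eta_2=1$. Off these respective sets, each of the four functions extends holomorphically in $\xi$ to a complex neighborhood of fixed size, with the same bounds. The function $\sigma$ does so everywhere. Finally, $P$ and $V$ depend linearly on boundary data which are holomorphic in $p$.

The identities $\mathcal M\sigma=2H$, $\mathcal Mk=0$ and $\Delta\Theta=0$ persist by analytic continuation. Thus (11) and (13)–(15) remain true, and so does the first estimate in (12). The second holds with $C\epsilon^{1/4}$ in place of $C\epsilon^{1/2}$.

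Since $\ell^4\epsilon^{1/4}\to0$, the map of Step 3 is still a contraction. Its fixed point is holomorphic in $p$ and satisfies (17). For real $p$ it is the pull-back of the solution already found, by uniqueness. In particular, the family $\mathcal S(p)$ is smooth.

The expansions (18) and (20)–(22) used only these bounds and Taylor's formula, so they too hold on the complex ball. Hence $h_\pm$, $c_\pm$, $\zeta\cdot\nabla w_\pm$ and $B$ differ from their stated limits by holomorphic functions of size $O(\epsilon\ell^4)$. By Cauchy's inequality, the derivatives of these differences at $p^0$ are $O(\epsilon^{3/4}\ell^4)$, uniformly in $p^0$. This proves (ii) and (iii), and completes the proof of Theorem 5. $\square$
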